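\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title[Kostant's problem via cancellation of diagrams]
{Kostant's problem for fully commutative permutations via cancellation of diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mackaay, Mazorchuk and Miemietz
which settles Kostant's problem and K{\aa}hrstr{\"o}m's conjecture for fully
commutative involutions. Both questions are reduced, by adjunction and
counting of composition factors, to a cancellation property of
Temperley--Lieb diagrams. The proof uses no arc algebras, no Koszul duality
and no $2$-representation theory.
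\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

The enveloping algebra of a complex semi-simple Lie algebra acts on any module
by adjointly finite operators. Kostant's problem, see \cite{Jo}, is to decide
when all adjointly finite operators arise in this way. No general answer is
known for the simple highest weight $\mathfrak{sl}_n$-modules $L_w$, where
$w\in S_n$. For an involution $w$, K{\aa}hrstr{\"o}m conjectured that the answer
is positive exactly when the non-zero images $\theta_xL_w$ of $L_w$ under
indecomposable projective functors are pairwise non-isomorphic, and that this
can be tested in the Grothendieck group.

Mackaay, Mazorchuk and Miemietz proved this conjecture for fully commutative
involutions and determined those for which the answer is positive, see
\cite[Theorem~5.1]{MMM}. In its current form, the proof has three main
ingredients:
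\begin{itemize}
\item The non-zero modules $\theta_xL_w$ have simple tops. This is a theorem of
Brundan and Stroppel on arc algebras, \cite[Theorem~4.11]{BS}, transported to
category $\mathcal{O}$ by equivalences from \cite{BS2} and \cite{MS}.
\item K{\aa}hrstr{\"o}m's condition implies a positive answer. In \cite{MMM}, this
is taken from \cite[Theorem~B]{KMM}, in whose proof Venturini later found a
gap. For fully commutative involutions, Ko and Mazorchuk closed the gap in
\cite[Section~4]{KoM}. They use the simple top theorem and the degree bound
\cite[Theorem~2.2]{KMM}, which comes from Koszul--Ringel duality.
\item K{\aa}hrstr{\"o}m's condition is decided by a diagrammatic analysis with four
cases on the positive side, and by estimates of graded shifts on the negative side.
\end{itemize}

In this paper we give a proof which quotes none of these results. Its only
inputs are classical facts which the earlier proof uses as well: the
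Bernstein--Gelfand theory of projective functors and Harish-Chandra bimodules,
the Kazhdan--Lusztig rule for composing projective functors, and the
diagram basis of the Temperley--Lieb quotient of the Hecke algebra.
The result, Theorem~\ref{main}, covers all fully commutative permutations at
once, so no reduction to involutions is needed.

The idea is as follows. The module $\theta_xL_w$ is non-zero when the cups of
$x$ match caps of $w$. Let $p$ be what remains of the diagram of $w$ after these
caps are erased. A zigzag shows that $\theta_xL_w$ has a composition factor of
multiplicity one. This observation yields both the simple top
(Lemma~\ref{top}) and the fact that $p$ and the caps of $x$ form a complete
invariant of $\theta_xL_w$ (Lemma~\ref{invariant}). Everything then comes down to
whether the erased caps can be recovered from $w$ and $p$, which is easy to
decide (Lemma~\ref{cancel}).

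Sections~\ref{s2} and \ref{s3} recall standard material, Section~\ref{s4}
contains two lemmata on diagrams, and the theorem is proved in
Section~\ref{s5}. Subsection~\ref{s5.6} records which steps have
antecedents in the literature.

\section{Category $\mathcal{O}$ preliminaries}\label{s2}

\subsection{Setup}\label{s2.1}

Let $\mathfrak{g}=\mathfrak{sl}_n(\mathbb{C})$, where $n\geq 2$, and
$U=U(\mathfrak{g})$. The Weyl group is $S_n$, with identity $e$ and simple
reflections $s_i=(i,i+1)$. Let $\mathcal{O}_0$ be the principal block of
category $\mathcal{O}$, see \cite{Hu}. For $w\in S_n$, we write $L_w$ for the
simple module of highest weight $w\cdot 0$ and $P_w$ for its projective cover.
Thus $P_e$ is the dominant Verma module and $[M:L_w]=\dim\Hom(P_w,M)$.
The graded lift of $\mathcal{O}_0$, see \cite{St}, is denoted
$\mathcal{O}_0^{\mathbb{Z}}$, and $\mathbf{Gr}$ stands for the Grothendieck
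group. Classes in $\mathbf{Gr}[\mathcal{O}_0^{\mathbb{Z}}]$ refer to standard
graded lifts. All homomorphisms are ungraded.

\subsection{Projective functors}\label{s2.2}

By \cite{BG}, the indecomposable projective functors on $\mathcal{O}_0$ are
the $\theta_x$, for $x\in S_n$, where $\theta_xP_e\cong P_x$. The functor
$\theta_x$ is exact and biadjoint to $\theta_{x^{-1}}$.

Let $\{\underline{H}_x\}$ be the Kazhdan--Lusztig basis of the Hecke algebra
$\mathbf{H}$ of $S_n$ over $\mathbb{Z}[v,v^{-1}]$, normalized so that
$\underline{H}_{s_i}^2=\delta\underline{H}_{s_i}$ with $\delta=v+v^{-1}$. Write
$\underline{H}_x\underline{H}_y=\sum_z h_{x,y,z}\underline{H}_z$.
The Kazhdan--Lusztig theorem, see \cite{KL,BB,BK,So}, gives
\begin{equation}\label{compose}
\theta_y\theta_x\cong\bigoplus_{z}\theta_z^{\oplus h_{x,y,z}(1)}.
\end{equation}
As $\Hom(P_u,\theta_xL_w)\cong\Hom(\theta_{x^{-1}}\theta_uP_e,L_w)$, it follows that
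\begin{equation}\label{mult}
[\theta_xL_w:L_u]=h_{u,x^{-1},w}(1).
\end{equation}
In the same way, the graded multiplicity is $h_{u,x^{-1},w}$ itself, see
\cite[Section~3]{KMM}.

\section{Kostant's problem}\label{s3}

\subsection{K{\aa}hrstr{\"o}m's conjecture}\label{s3.1}

Fix $w\in S_n$ and put $L=L_w$. Let $\mathcal{L}(L,L)$ be the $U$-bimodule of
those linear endomorphisms of $L$ on which $\mathrm{ad}\,\mathfrak{g}$ acts
locally finitely. Put $X_w=\{x\in S_n:\theta_xL\neq 0\}$ and consider the
following conditions:
\begin{enumerate}
\item[(K1)] The inclusion $U/\Ann(L)\subset\mathcal{L}(L,L)$ is an equality.
\item[(K2)] The modules $\theta_xL$, for $x\in X_w$, are pairwise non-isomorphic.
\item[(K3)] Their classes in $\mathbf{Gr}[\mathcal{O}_0^{\mathbb{Z}}]$ are pairwise distinct.
\item[(K4)] Their classes in $\mathbf{Gr}[\mathcal{O}_0]$ are pairwise distinct.
\end{enumerate}
If (K1) holds, $w$ is called {\em Kostant positive}.

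\begin{conjecture}[K{\aa}hrstr{\"o}m, see {\cite[Conjecture~1.2]{KMM}}]\label{conj}
If $w$ is an involution, then {\rm (K1)--(K4)} are equivalent.
\end{conjecture}

\subsection{Harish-Chandra bimodules}\label{s3.2}

Let $\mathfrak{m}$ be the annihilator of $L_e$ in the center of $U$. Let
$\mathcal{H}$ be the category of finitely generated, locally
$\mathrm{ad}\,\mathfrak{g}$-finite $U$-bimodules which are killed by
$\mathfrak{m}$ on the right and by a power of $\mathfrak{m}$ on the left.
It contains $U_0=U/U\mathfrak{m}$, $U/\Ann(L)$ and $\mathcal{L}(L,L)$.
By \cite[Theorem~5.9]{BG}, the functor $X\mapsto X\otimes_UP_e$ is an
equivalence $\mathcal{H}\to\mathcal{O}_0$. Projective functors act on
$\mathcal{H}$ through the left module structure. For $X\in\mathcal{H}$ and
$M\in\mathcal{O}_0$, we have $X\otimes_UM\in\mathcal{O}_0$ and a natural
isomorphism $(\theta_xX)\otimes_UM\cong\theta_x(X\otimes_UM)$.
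See also \cite[Kapitel~6]{Ja} for these facts.

Denote by $D\subset B$ the image of $U/\Ann(L)\subset\mathcal{L}(L,L)$ under
the equivalence. Then (K1) says that $D=B$. The next lemma is essentially known,
cf. \cite{KaM,KMM}.

\begin{lemma}\label{hc}
For $x,y\in S_n$, we have:
\begin{enumerate}[$($a$)$]
\item\label{hc.a} $[B:L_x]=\dim\Hom(\theta_xL,L)$.
\item\label{hc.b} If $\theta_xL\neq 0$, then $\theta_xD$ is a non-zero quotient of $P_x$.
\item\label{hc.c} If $\theta_xL\cong\theta_yL$, then $\theta_xB\cong\theta_yB$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tensor-hom adjunction gives
$\Hom_{\mathcal{H}}(X,\mathcal{L}(L,L))\cong\Hom(X\otimes_UL,L)$, naturally in
$X\in\mathcal{H}$. For $X=\theta_xU_0$, this is \eqref{hc.a}. Replacing $X$ by
$\theta_{x^{-1}}X$ and using adjunction on both sides, we get
\[
\Hom_{\mathcal{H}}(X,\theta_x\mathcal{L}(L,L))\cong\Hom(X\otimes_UL,\theta_xL),
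\]
so \eqref{hc.c} follows from the Yoneda Lemma. Finally, $D$ is a quotient of
$P_e$, so $\theta_xD$ is a quotient of $P_x$. It is non-zero if $\theta_xL$ is,
since $\theta_x(U/\Ann(L))\otimes_UL\cong\theta_xL$.
\end{proof}

\section{Fully commutative permutations and Temperley--Lieb diagrams}\label{s4}

\subsection{Diagrams}\label{s4.1}

An {\em $(m,k)$-diagram} is a crossingless matching, inside a rectangle, of $m$
points on the top edge and $k$ points on the bottom edge. Its arcs are
{\em cups} (top to top), {\em caps} (bottom to bottom) and {\em propagating lines}.
The product $pq$ is formed by placing $p$ above $q$ and replacing each closed
loop by the scalar $\delta$. We write $\langle pq:r\rangle$ for the coefficient
of a diagram $r$ in $pq$, and $p^*$ for the mirror image of $p$ in a
horizontal line.

A {\em cup diagram} is a diagram without caps. The letters $\alpha$, $\beta$,
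$\gamma$ always denote cup diagrams, and $|\alpha|$ is the number of cups of
$\alpha$. The following is immediate from the definitions.
\begin{itemize}
\item Each diagram equals $\alpha\beta^*$ for a unique pair $\alpha,\beta$.
These record its cups and its caps, respectively.
\item The product $\alpha^*\alpha$ is $\delta^{|\alpha|}$ times the identity diagram.
\item No loops occur in $\alpha p$ or in $p\alpha^*$. The diagram $p\alpha^*$ is
$p$ with the caps of $\alpha^*$ inserted along the bottom edge. In particular,
$p\alpha^*=q\alpha^*$ implies $p=q$.
\end{itemize}
Call a set of caps of a diagram $w$ {\em admissible} if, along with any cap, it
contains all caps nested inside it. By the last bullet, factorizations
$w=p\alpha^*$ correspond bijectively to admissible sets: the set consists of
the caps of $\alpha^*$, and $p$ is obtained by erasing them, together with their
endpoints, from $w$.

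\subsection{The Temperley--Lieb quotient}\label{s4.2}

A permutation is {\em fully commutative} if all its reduced expressions are
related by swaps of commuting simple reflections. Let $\mathtt{e}_i$ be the
$(n,n)$-diagram with one cup and one cap, both joining $i$ to $i+1$. For a
fully commutative $w$ with reduced expression $s_{i_1}\cdots s_{i_l}$, put
$\mathtt{e}_w=\mathtt{e}_{i_1}\cdots\mathtt{e}_{i_l}$. Note that
$\mathtt{e}_{w^{-1}}=\mathtt{e}_w^*$.

We use the following facts, see \cite{FG}. The map $w\mapsto\mathtt{e}_w$ is a
bijection from the fully commutative elements of $S_n$ to the $(n,n)$-diagrams.
There is an algebra homomorphism from $\mathbf{H}$ to the
$\mathbb{Z}[v,v^{-1}]$-span of these diagrams which sends $\underline{H}_w$ to
$\mathtt{e}_w$ if $w$ is fully commutative, and to $0$ otherwise.

\subsection{Division and cancellation}\label{s4.3}

\begin{lemma}\label{divide}
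Let $p$ and $\beta$ be $(n,k)$-diagrams, with $\beta$ a cup diagram. Then
$u\beta=p$ for some $(n,n)$-diagram $u$.
\end{lemma}

\begin{proof}
Suppose that $k>0$. Then $\beta$ is a product of cup diagrams, each with a single
cup and at least one propagating line. If the cup of such a factor is at
$(i,i+1)$, then a single cap at $(i-1,i)$ or $(i+1,i+2)$, whichever is
available, turns it into a zigzag and so gives a left inverse. Hence
$\gamma^*\beta$ is the identity for some $\gamma$, and we take $u=p\gamma^*$.

If $k=0$, cut one outermost cup in each of $p$ and $\beta$, and pull the loose
ends to the bottom edge. The resulting $(n,2)$-diagrams satisfy $u\beta'=p'$
for some $u$, by the first case. Rejoining the ends gives $u\beta=p$.
\end{proof}

Call a diagram {\em separated} if any two of its caps are either nested or have
a propagating line between them.

\begin{lemma}\label{cancel}
A diagram $w$ is separated if and only if $w=p\alpha_1^*=p\alpha_2^*$ always
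implies $\alpha_1=\alpha_2$.
\end{lemma}

\begin{proof}
The propagating lines cut the rectangle into regions, which we number from left
to right. Erasing caps does not affect this numbering. If $w$ is separated, the
caps in each region form a single nest. Comparing $p$ with $w$ shows how many
caps were erased from each nest, and by admissibility these are the innermost ones.

Define the {\em depth} of a cap as the number of caps enclosing it. If $w$ is not
separated, some region contains two non-nested caps $C_1$ and $C_2$. Replacing
the deeper one by a cap enclosing it, if necessary, we may assume that they have
the same depth $r$. Let $A_i$ consist of all caps in this region except $C_i$
and the $r$ caps enclosing $C_i$. The sets $A_1$ and $A_2$ are admissible and
different. Erasing either one leaves a single nest of $r+1$ caps in this
region, and hence the same diagram $p$.
\end{proof}

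\section{Main result}\label{s5}

\subsection{Special involutions}\label{s5.1}

We recall the terminology of \cite{MMM}. For $1\leq i<n$ and
$0\leq j\leq\min(i-1,n-1-i)$, the {\em special} involution $\sigma_{i,j}$ is the
product of the transpositions $(i-j,i+1),(i-j+1,i+2),\dots,(i,i+j+1)$. Its
{\em support} is the integer interval $[i-j,i+j+1]$. Two special involutions are
{\em distant} if their supports, each extended by one point at both ends, share
at most one point. Equivalently, the supports are disjoint and some integer
lies between them.

The element $\sigma_{i,j}$ is fully commutative, with reduced expression
$t_0t_1\cdots t_j\cdots t_1t_0$, where $t_r=s_{i-r}s_{i-r+2}\cdots s_{i+r}$.
In the upper half of the corresponding product of diagrams, the caps of
$t_{r-1}$ and the cups of $t_r$ join into one cup from $i-r$ to $i+r+1$. The
lower half is the mirror image. So $\mathtt{e}_{\sigma_{i,j}}$ has one nest of
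cups and one nest of caps filling the support, and vertical lines elsewhere.
For a product of special involutions with disjoint supports, the nests stand
side by side.

The diagram of any fully commutative involution $d$ satisfies
$\mathtt{e}_d^*=\mathtt{e}_d$, so its cups mirror its caps and its propagating
lines are vertical. It is separated exactly when it consists of nests with at
least one vertical line between any two. Therefore {\em $\mathtt{e}_d$ is
separated if and only if $d$ is a (possibly empty) product of pairwise distant
special involutions.}

\subsection{Formulation of the main result}\label{s5.2}

\begin{theorem}\label{main}
Let $w\in S_n$ be fully commutative. Then each of {\rm (K1)--(K4)} holds if and
only if $\mathtt{e}_w$ is separated.

In particular, every fully commutative involution satisfies
Conjecture~\ref{conj}, and it is Kostant positive exactly when it is a product of
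pairwise distant special involutions.
\end{theorem}

The second paragraph is \cite[Theorem~5.1]{MMM}. It follows from the first by
Subsection~\ref{s5.1}. The first is proved in
Subsections~\ref{s5.3}--\ref{s5.5}. There we identify a fully commutative
permutation $x$ with $\mathtt{e}_x$, and {\em all products are products of
diagrams}.

\subsection{Auxiliary lemmata}\label{s5.3}

Let $\mathcal{C}$ be the class of modules in $\mathcal{O}_0$ whose composition
factors are all indexed by fully commutative elements.

\begin{lemma}\label{character}
Let $w$ be fully commutative and $x\in S_n$. Then $\theta_xL_w\neq 0$ if and
only if $x=\alpha\beta^*$ is fully commutative and $w=p\alpha^*$ for some
diagram $p$. In this case:
\begin{enumerate}[$($a$)$]
\item\label{ch.a} The module $\theta_xL_w$ lies in $\mathcal{C}$ and, for fully
commutative $u$, the graded multiplicity of $L_u$ in it is
$\langle u\beta:p\rangle$. Setting $\delta=2$ gives the ungraded multiplicity.
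\item\label{ch.b} We have $[\theta_xL_w:L_u]=1$ for some $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Subsection~\ref{s4.2}, the polynomial $h_{u,x^{-1},w}$ vanishes unless $u$
and $x$ are fully commutative, and then, with $x=\alpha\beta^*$, it equals
$\langle u\beta\alpha^*:w\rangle$. This is zero unless $w=p\alpha^*$ for some
$p$, and then it equals $\langle u\beta:p\rangle$. Now apply \eqref{mult}, its
graded version and Lemma~\ref{divide}.
\end{proof}

In particular, $\theta_x$ kills $\mathcal{C}$ if $x$ is not fully commutative.
So, for $(n,n)$-diagrams $x,y,z$ and $M\in\mathcal{C}$, formula \eqref{compose} gives
\begin{equation}\label{action}
xy=\delta^kz\quad\Longrightarrow\quad
\theta_y\theta_xM\cong(\theta_zM)^{\oplus 2^k}.
\end{equation}

\begin{lemma}\label{top}
Let $x=\alpha\beta^*$ and $w=p\alpha^*$ be $(n,n)$-diagrams. Put
$b=\beta\beta^*$ and $z=p\beta^*$. Then $\theta_xL_w$ has simple top $L_z$ and is
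isomorphic to $\theta_bL_z$.
\end{lemma}

\begin{proof}
Put $M=\theta_xL_w$, $N=\theta_bL_z$ and $a=|\beta|$. The module $N$ is the
special case $\alpha=\beta$ of $M$, so whatever we prove about $M$ also holds
for $N$. By Lemma~\ref{character}\eqref{ch.a}, we have $[M]=[N]$, and the
multiplicity of $L_{q\beta^*}$ in these modules is $2^a$ if $q=p$ and $0$ otherwise.

If $L_u$ is a quotient of $M$, then $u$ is fully commutative and, by adjunction,
$\theta_{\beta\alpha^*}L_u\neq 0$. Hence $u=q\beta^*$ for some $q$ by
Lemma~\ref{character}, and so $u=z$. Thus the projective cover of $M$ has the
form $\pi:P_z^{\oplus m}\twoheadrightarrow M$, where
$m=\dim\Hom(M,L_z)\geq 1$. Since $xb=\delta^ax$, we have
$\theta_bM\cong M^{\oplus 2^a}$ by \eqref{action}. As $\theta_b$ is self-adjoint,
\[
\dim\Hom(M,N)=\dim\Hom(\theta_bM,L_z)=2^am=\dim\Hom(P_z^{\oplus m},N).
\]
Consequently, {\em every map $P_z^{\oplus m}\to N$ factors through $\pi$.}

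By Lemma~\ref{character}\eqref{ch.b}, there is $u$ with $[M:L_u]=[N:L_u]=1$.
As $N$ is a sum of images of $P_z$, one such image $Q\subset N$ has $L_u$ as a
composition factor. The map
$P_z^{\oplus m}\twoheadrightarrow Q^{\oplus m}\subset N^{\oplus m}$ factors
through $\pi$, because each of its $m$ components does. So $Q^{\oplus m}$ is a
quotient of $M$, and $m\leq[M:L_u]=1$.

Thus $M$, and hence also $N$, has simple top $L_z$. A surjection
$P_z\twoheadrightarrow N$ now factors through a surjection
$M\twoheadrightarrow N$, which is an isomorphism since $[M]=[N]$.
\end{proof}

\begin{lemma}\label{invariant}
For $i=1,2$, let $x_i=\alpha_i\beta_i^*$ and $w=p_i\alpha_i^*$ be
$(n,n)$-diagrams, and put $M_i=\theta_{x_i}L_w$. The following are equivalent:
\begin{enumerate}[$($a$)$]
\item\label{in.a} $\beta_1=\beta_2$ and $p_1=p_2$.
\item\label{in.b} $M_1\cong M_2$.
\item\label{in.c} $[M_1]=[M_2]$ in $\mathbf{Gr}[\mathcal{O}_0^{\mathbb{Z}}]$.
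\item\label{in.d} $[M_1]=[M_2]$ in $\mathbf{Gr}[\mathcal{O}_0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition \eqref{in.a} implies \eqref{in.b} by Lemma~\ref{top}, and
\eqref{in.c} by Lemma~\ref{character}\eqref{ch.a}. Each of these implies \eqref{in.d}.

Assume \eqref{in.d}. Let $k$ be the number of loops in $\beta_1^*\beta_2$ and
put $b=\beta_2\beta_2^*$. Then $x_1b=\delta^ky$ for some diagram $y$, while
$x_2b=\delta^{|\beta_2|}x_2$. Applying $\theta_b$ to \eqref{in.d} and using
\eqref{action}, we get
\[
2^k\,[\theta_yL_w]=2^{|\beta_2|}\,[\theta_{x_2}L_w]\neq 0.
\]
By Lemma~\ref{character}\eqref{ch.b}, the smallest non-zero coefficient of a
simple class is $2^k$ on the left and $2^{|\beta_2|}$ on the right. So
$k=|\beta_2|$ and, by symmetry, $k=|\beta_1|$. Each loop uses at least one cap
of $\beta_1^*$ and at least one cup of $\beta_2$. Hence it uses exactly one of
each, and all of them are used. This means that $\beta_1=\beta_2$.

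Finally, take $u$ with $u\beta_1=p_1$, by Lemma~\ref{divide}. Then $L_u$ occurs
in $M_1$, hence in $M_2$. So
$\langle p_1:p_2\rangle=\langle u\beta_2:p_2\rangle\neq 0$, that is, $p_1=p_2$.
\end{proof}

Graded lifts of an indecomposable module are unique up to shift, so
\eqref{in.b} and \eqref{in.c} together give a graded isomorphism. It is
therefore immaterial whether (K2) is read in $\mathcal{O}_0$ or in
$\mathcal{O}_0^{\mathbb{Z}}$.

\subsection{Positive answer}\label{s5.4}

Let $w$ be separated. By Lemma~\ref{cancel}, condition \eqref{in.a} of
Lemma~\ref{invariant} forces $\alpha_1=\alpha_2$, and hence $x_1=x_2$. This
proves (K2), (K3) and (K4).

For (K1), we must show that $D=B$. Let $L_x$ be a composition factor of $B$. By
Lemma~\ref{hc}\eqref{hc.a}, the module $L_w$ is a quotient of $\theta_xL_w$.
By Lemma~\ref{character}, we can write $x=\alpha\beta^*$ and $w=p\alpha^*$.
Lemma~\ref{top} now gives $[B:L_x]=1$ and $w=p\beta^*$, so $\beta=\alpha$ by
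Lemma~\ref{cancel}.

Thus $B$ is multiplicity free, $B$ and $D$ lie in $\mathcal{C}$, and it suffices
to show that each such $L_x$ occurs in $D$. Since $x=\alpha\alpha^*$, the
functor $\theta_x$ is self-adjoint and $xx=\delta^ax$, where $a=|\alpha|$. By
Lemma~\ref{hc}\eqref{hc.b}, adjunction and \eqref{action},
\begin{align*}
0<\dim\Hom(P_x,\theta_xD)&=\dim\Hom(P_e,\theta_x\theta_xD)\\
&=2^a\dim\Hom(P_e,\theta_xD)=2^a[D:L_x].
\end{align*}
Hence $D=B$.

\subsection{Negative answer}\label{s5.5}

Suppose that $w$ is not separated. By Lemma~\ref{cancel}, we have
$w=p\alpha_1^*=p\alpha_2^*$ with $\alpha_1\neq\alpha_2$. Put
$x=\alpha_1\alpha_1^*$ and $y=\alpha_2\alpha_1^*$. Then $x\neq y$, while, by
Lemmata~\ref{character} and \ref{invariant}, the modules $\theta_xL_w$ and
$\theta_yL_w$ are non-zero, are isomorphic, and have the same graded class.
So (K2), (K3) and (K4) fail.

Moreover, $\theta_xB\cong\theta_yB$ by Lemma~\ref{hc}\eqref{hc.c}. On the other
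hand, $\theta_xD$ and $\theta_yD$ have different simple tops $L_x$ and $L_y$ by
Lemma~\ref{hc}\eqref{hc.b}. Hence $D\neq B$, and (K1) fails too.
Theorem~\ref{main} is proved. \qed

\subsection{Comparison to previously known results}\label{s5.6}

Take $w=s_1s_3\in S_4$. Erasing either cap of $\mathtt{e}_w$ gives the same
diagram, so $\theta_{s_1}L_w\cong\theta_{s_3s_2s_1}L_w$. This recovers the first
negative example in type $A$, due to Mazorchuk and Stroppel \cite{MS2}.

Several steps above have antecedents.
\begin{itemize}
\item The study of Kostant's problem through a quotient $D$ of the dominant
Verma module and a larger module $B$ goes back to \cite{MS2,KaM}. The implication
(K1)$\Rightarrow$(K2), reproved in Subsection~\ref{s5.5}, is in
\cite[Proposition~8.14]{KMM}.
\item The simple top statement in Lemma~\ref{top} is due to Brundan and Stroppel,
see \cite[Theorem~4.11]{BS}. What we add is the direct proof.
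\item Computing multiplicities by counting loops is the method of \cite{MMM}, and
the pair $x,y$ in Subsection~\ref{s5.5} is a variant of the pair constructed there.
\item The argument closest to Subsection~\ref{s5.4} is
\cite[Subsection~4.3]{KoM}. It deduces from the simple top theorem that $B$ is
multiplicity free, and observes that the factors indexed by involutions lie in
$D$. The other factors are then handled by degree bounds and (K2). Here they are
excluded by Lemma~\ref{cancel}.
\end{itemize}

\end{document}
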